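\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sK}{\mathscr K}
\newcommand{\D}{\mathrm D}
\newcommand{\core}{\mathsf C}
\newcommand{\W}{\mathsf W}
\newcommand{\Ltwo}{\mathrm L^2}
\newcommand{\test}{\mathrm C_{\mathrm c}^\infty}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\lref}{\lambda_{\mathrm{ref}}}
\newcommand{\ul}{\underline\lambda}

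\title{A short proof of subgeometric hypocoercivity\\ for piecewise-deterministic samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Andrieu, Dobson and Wang on the convergence of piecewise-deterministic Markov processes (PDMPs) with heavy-tailed targets. We first show, without any Poincar\'e inequality for the target, that the semigroup spends most of its time near slowly varying functions of the position. The weak Poincar\'e inequality is then applied at a single time, to a truncation of one such function. This recovers the explicit constant of the original theorem and replaces the square of the weak Poincar\'e function by its first power. Our first lemma also gives a short proof of their abstract theorem.
\end{abstract}

\section{Introduction}

The Zig-Zag process and the Bouncy Particle Sampler draw from a density $\pi\propto e^{-U}$ on $\R^d$ by following straight lines and changing velocity at random times. Their dissipation vanishes on functions of the position, so convergence in $\Ltwo$ is a question of hypocoercivity. If $\pi$ has heavy tails there is also no spectral gap. What remains is a weak Poincar\'e inequality \cite{RW}:
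\begin{equation}\label{eq:wpi}
\|g-\pi(g)\|^2\le\alpha(r)\|\nabla g\|^2+r\|g\|_\osc^2,\qquad g\in\mathrm C_b^1(\R^d),\ r>0.
\end{equation}
Some decreasing $\alpha$ exists whenever $U$ is continuous: use the Poincar\'e inequality on a ball whose complement has mass at most $r$.

Andrieu, Dobson and Wang \cite[Theorem 2]{ADW} proved that, for a large class of PDMPs, the squared $\Ltwo$ error of a bounded observable is $O(r)$ after a time of order $\alpha(r)^2\log(1/r)$. They deduce this from an abstract result \cite[Theorem 1]{ADW}. We reprove both theorems, and obtain $\alpha(r)\log(1/r)$ for PDMPs.

The proof for PDMPs is organised around Peetre's $K$-functional
\begin{equation}\label{eq:K}
\sK(f):=\inf\bigl\{\|f-\phi\|^2+\|\nabla\phi\|^2:\ \phi\in\test(\R^d)\bigr\},
\end{equation}
which is small when $f(x,v)$ is close to a slowly varying function of $x$. We prove that the semigroup $(P_t)$ and its invariant measure $\mu$ satisfy
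\begin{align}
\int_0^\infty\sK(P_tf)\,\dif t&\le M\|f\|^2,\label{eq:A}\\
\|f-\mu(f)\|&\le\sqrt{(1+\alpha(r))\sK(f)}+\sqrt r\,\|f\|_\osc.\label{eq:B}
\end{align}
The first inequality does not involve $\alpha$, and the second does not involve the process. By \eqref{eq:A}, $\sK(P_sf)\le M\|f\|^2/T$ at some time $s\le T$. Applying \eqref{eq:B} at that time and iterating gives the theorem.

\subsection{Contribution}

We compare the argument with that of \cite{ADW}, which builds on \cite{ADNR,GW}. A reader who wants only the PDMP theorem needs Sections \ref{sec:ass}, \ref{sec:time} and \ref{sec:pdmp}. The following parts of the original proof of that theorem are no longer needed.
\begin{itemize}
\item In \cite{ADW} the weak Poincar\'e inequality is transferred to a function of the Langevin generator by the subordination lemma of \cite{GW}. This requires the Markov property of the Langevin semigroup, and is combined with approximations in the domain of the PDMP generator that respect the oscillation. The truncation argument for \eqref{eq:B} replaces all three.
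\item The remainder terms are controlled in \cite{ADW} by a regularity theory for the Poisson equation. It uses Schauder estimates, a theorem of Lorenzi and Lunardi \cite{LL}, cut-off estimates for the differentiated equation and several lemmas of \cite{ADNR}. We use one explicit formula and two integrations by parts on test functions, followed by a short density argument.
\item The modified norm, its parameter depending on $r$, and the Gronwall argument give way to the choice of one good time.
\end{itemize}

Several ingredients are inherited. The quantity differentiated in Lemma \ref{lem:time} is the corrector of Dolbeault, Mouhot and Schmeiser \cite{DMS}, see also \cite{Herau}, and the two bounds in its proof are theirs. Estimating the remainder by the macroscopic dissipation, which is what removes the square, is done for kinetic equations in \cite{BDMMS}; see also \cite{BDZ}. The reduction to test functions is used in \cite{GS}, and Bochner's identity is the usual tool for the resulting bound \cite{ADNR,LW,EGHLM,MN}. Passing from an integral bound to decay by iteration goes back to Datko \cite{Datko}. What we add is the splitting of the theorem into \eqref{eq:A} and \eqref{eq:B}, which lets these elementary steps suffice, and the resulting rate for this class of PDMPs.

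Finally, we mention other recent simplifications of hypocoercivity. The short proofs of Fan, Li and Lu \cite{FLL} and of Eberle and L\"orler \cite{EL}, like the flow Poincar\'e inequality of \cite{EGHLM}, give exponential decay and need a spectral gap. Mijatovi\'c and Niraj \cite{MN} restore a gap for heavy tails by changing the sampler. Without a gap, \cite{BSWW} treats the underdamped Langevin diffusion by solving a weighted space-time divergence equation, and \cite{GRW} limits the acceleration that a nonreversible lift can achieve. We know of no earlier proof of \cite[Theorem 2]{ADW} other than the original one.

\subsection{Notation}

Let $\nu$ be a probability measure on a closed set $\mathsf V\subset\R^d$, and put $\mathsf E=\R^d\times\mathsf V$ and $\mu=\pi\otimes\nu$.
\begin{itemize}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the real space $\Ltwo(\mu)$, which contains $\Ltwo(\pi)$ as the functions of $x$ alone. Vectors and matrices carry the Euclidean and Frobenius norms $|\cdot|$. We set $\|f\|_\osc=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$.
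\item $\Pi f(x)=\int f(x,w)\,\nu(\dif w)$, $f^\perp=f-\Pi f$ and $m=\int v_1^2\,\dif\nu\in(0,\infty)$. In \cite{ADW}, $\Pi$ and $m$ are written $\Pi_v$ and $m_2$.
\item Derivatives are taken in $x$. For $\phi\in\test:=\test(\R^d)$ we put $\nabla^*\nabla\phi=-\Delta\phi+\nabla U\cdot\nabla\phi$, so that $\langle\nabla^*\nabla\phi,\psi\rangle=\langle\nabla\phi,\nabla\psi\rangle$ for $\psi\in\mathrm C^1(\R^d)$.
\end{itemize}

\subsection{PDMP notation}

Let $F_1,\dots,F_K$ be continuous vector fields with $\sum_kF_k=\nabla U$. Put $\mathrm n_k=F_k/|F_k|$, with $\mathrm n_k=0$ where $F_k=0$, and $\cB_kf(x,v)=f(x,v-2(v\cdot\mathrm n_k(x))\mathrm n_k(x))$. The generator of the PDMP acts on $\mathrm C_b^2(\mathsf E)$ by
\begin{equation}\label{eq:L}
\cL f=v\cdot\nabla f+\sum_{k=1}^K\varphi(v\cdot F_k)(\cB_kf-f)-\sqrt m\,\lref(x)f^\perp .
\end{equation}

\section{PDMP assumptions}\label{sec:ass}

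As in \cite{ADW}, hypotheses on an abstract generator are called Conditions, and hypotheses on the coefficients in \eqref{eq:L} are called Assumptions.

\begin{condition}\label{c:core}
$\cL$ generates a strongly continuous contraction semigroup $(P_t)$ on $\Ltwo(\mu)$ that leaves $\mu$ invariant, and $\cL$ has a core $\core\subset\D(\cL)\cap\D(\cL^*)$.
\end{condition}

We write $f_t=P_tf$. Note that $P_t1=1$, because $\langle P_t1,1\rangle=1\ge\|P_t1\|$. If $f\in\D(\cL)$, then $t\mapsto f_t$ is continuously differentiable and $\frac{\dif}{\dif t}\|f_t\|^2=2\langle\cL f_t,f_t\rangle$.

\begin{assumption}\label{a:U}
$U\in\mathrm C^2(\R^d)$ and $\nabla^2U\succeq-c_U\mathrm I_d$ for some $c_U\ge0$. Either $\nabla U$ is bounded, or $\Delta U\le C_Ud^{1+\omega}+|\nabla U|^2/2$ for some $C_U>0$ and $\omega\ge0$.
\end{assumption}

\begin{assumption}\label{a:rates}
The function $\varphi:\R\to[0,\infty)$ is continuous and $\varphi(s)-\varphi(-s)=s$. There are constants $\ul>0$ and $c_\varphi,C_\varphi,a_k,c_\lambda\ge0$ with
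\[
\varphi(s)+\varphi(-s)\le c_\varphi\sqrt m+C_\varphi|s|,\qquad |F_k|\le a_k(1+|\nabla U|),\qquad \ul\le\lref\le\ul(1+c_\lambda|\nabla U|).
\]
\end{assumption}

\begin{assumption}\label{a:nu}
Each reflection $v\mapsto v-2(v\cdot\mathrm n_k(x))\mathrm n_k(x)$ preserves $\mathsf V$ and $\nu$. The measure $\nu$ has mean zero, covariance $m\mathrm I_d$ and finite fourth moments.
\end{assumption}

\begin{rem}
These are the parts of Assumptions 1--6 of \cite{ADW} that we use. That paper defines the moments of $\nu$ through the first two coordinates and uses them for all coordinates, for instance in the identity $\|\cT\Pi f\|^2=m\|\nabla\Pi f\|^2$ of its Section 4.3. We have made this convention explicit.
\end{rem}

\section{Abstract result}

In this section $\cL$ is any operator satisfying Condition \ref{c:core}. On $\core$ put $\cS=(\cL+\cL^*)/2$ and $\cT=(\cL-\cL^*)/2$. We keep the numbering of the conditions in \cite{ADW}.

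\begin{condition}\label{c:stable}
$\Pi\core\subset\core$.
\end{condition}

\begin{condition}\label{c:proj}
$\operatorname{Ran}\Pi\subset\operatorname{Ker}\cS^*$, and $\Pi\cT\Pi=0$ on $\core$.
\end{condition}

Since $\cS$ is symmetric, these give $\cS\Pi=0$ on $\core$. Hence $\cT\Pi=\cL\Pi$ there, and this operator is closable. Let $B$ be its closure, $G=B^*B$ and $\cA=-(m+G)^{-1}B^*$. By \eqref{eq:Aadj} below, $\cA$ has a bounded extension $\bar\cA$.

\begin{condition}\label{c:R0}
There is $R_0\ge1$ with $|\langle\bar\cA(\cT f^\perp+\cS f),f\rangle|\le R_0\|f^\perp\|\|\Pi f\|$ for all $f\in\core$.
\end{condition}

\begin{condition}\label{c:Psi}
A functional $\Psi:\Ltwo(\mu)\to[0,\infty]$ is given that does not increase under $P_t$, $e^{-tG}$ or $\Pi$. Every $f\in\D(\cL)$ is the $\Ltwo$ limit of some $f_n\in\core$ with $\limsup\langle-\cL f_n,f_n\rangle\le\langle-\cL f,f\rangle$ and $\limsup\Psi(f_n)\le\Psi(f)$.
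\end{condition}

\begin{condition}\label{c:wpi}
There are decreasing $\alpha_1,\alpha_2:(0,\infty)\to[1,\infty)$ such that, for all $r>0$,
\begin{align}
\|\Pi f-\mu(f)\|^2&\le\alpha_1(r)\|Bf\|^2+r\Psi(\Pi f),&&f\in\D(B),\label{eq:wp1}\\
\|f^\perp\|^2&\le\alpha_2(r)\langle-\cS f,f\rangle+r\Psi(f),&&f\in\core.\label{eq:wp2}
\end{align}
\end{condition}

In \cite{ADW}, \eqref{eq:wp1} is displayed for $\cT\Pi$ and is used for its closure, in the proof of Lemma 2 there. We state it in the form in which it is used.

\begin{thm}[{\cite[Theorem 1]{ADW}}]\label{thm:abs}
Under Conditions \ref{c:core}--\ref{c:wpi}, for all $f\in\D(\cL)$ and $t\ge0$,
\[
\|P_tf-\mu(f)\|^2\le c_1\inf\Bigl\{r>0:\ c_2t\ge\alpha_1(r)^2\alpha_2\Bigl(\frac r{\alpha_1(r)^2}\Bigr)\log\frac1r\Bigr\}\,\bigl(\|f\|^2+\Psi(f)\bigr).
\]
With $\Lambda=1+(1+m)R_0$, one may take $c_1=4+2\Lambda^2$ and $1/c_2=\Lambda^2+2(1+m)/\sqrt m$.
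\end{thm}

These constants are at least as good as those of \cite{ADW}; see Appendix \ref{app:abs}. The proof rests on one lemma, which is also all that Section \ref{sec:pdmp} takes from this section.

\subsection{An integration by parts in time}\label{sec:time}

Assume only Condition \ref{c:core}. Let $\W_0\subset\Ltwo(\pi)\cap\D(\cL)\cap\D(\cL^*)$ be a linear space on which
\begin{equation}\label{eq:W}
\cL^*w=-\cL w,\qquad\Pi\cL w=0.
\end{equation}
Let $\W$ be its closure in the graph norm of $\cL$. Since $\cL$ and $\cL^*$ are closed, \eqref{eq:W} holds on $\W$. By the Riesz theorem, each $f\in\Ltwo(\mu)$ determines a unique $u_f\in\W$ with
\begin{equation}\label{eq:u}
\langle u_f,w\rangle+\tfrac1m\langle\cL u_f,\cL w\rangle=\langle f,w\rangle,\qquad w\in\W .
\end{equation}
The maps $f\mapsto u_f$ and $f\mapsto\cL u_f$ are linear and bounded, and $u_f=u_{\Pi f}$. Taking $w=u_f$ gives
\begin{equation}\label{eq:quarter}
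\tfrac1m\|\cL u_f\|^2=\langle\Pi f-u_f,u_f\rangle\le\tfrac14\|\Pi f\|^2,
\end{equation}
and therefore
\begin{equation}\label{eq:Q}
Q(f):=\|\Pi f-u_f\|^2+\tfrac1m\|\cL u_f\|^2=\langle\Pi f-u_f,\Pi f\rangle .
\end{equation}

\begin{lem}\label{lem:time}
For $f\in\D(\cL)$ and $T>0$,
\[
\frac1m\int_0^T\langle\cL u_{f_t},\cL f_t\rangle\,\dif t\le\frac{\|f\|^2+\|f_T\|^2}{4\sqrt m}+\int_0^T\|f_t^\perp\|^2\,\dif t .
\]
\end{lem}

\begin{proof}
Let $J(t)=\langle\cL u_{f_t},f_t\rangle$. By \eqref{eq:W} and \eqref{eq:quarter},
\[
|J(t)|\le\tfrac{\sqrt m}2\|\Pi f_t\|\|f_t^\perp\|\le\tfrac{\sqrt m}4\|f_t\|^2 .
\]
With $w=u_{\cL f_t}$ we have $J'(t)=\langle\cL u_{f_t},\cL f_t\rangle+\langle\cL w,f_t^\perp\rangle$. By \eqref{eq:u} and \eqref{eq:W},
\[
\tfrac1m\|\cL w\|^2\le\langle\cL f_t,w\rangle=-\langle f_t^\perp,\cL w\rangle ,
\]
so $\|\cL w\|\le m\|f_t^\perp\|$. Thus $\langle\cL u_{f_t},\cL f_t\rangle\le J'(t)+m\|f_t^\perp\|^2$, and we integrate.
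\end{proof}

\subsection{Proof of Theorem \ref{thm:abs}}

Take $\W_0=\Pi\core$, which satisfies \eqref{eq:W} by Conditions \ref{c:stable} and \ref{c:proj}. Then $\D(B)=\W\oplus\operatorname{Ker}\Pi$ and $B=\cL\Pi$, so \eqref{eq:u} says that $m(m+G)^{-1}f=u_f+f^\perp$. Consequently
\begin{equation}\label{eq:Aadj}
\langle\cA h,f\rangle=-\tfrac1m\langle h,\cL u_f\rangle,\qquad h\in\D(B^*),\ f\in\Ltwo(\mu).
\end{equation}
For $f\in\core$ we have $\cT f^\perp+\cS f=\cL f^\perp$, and \eqref{eq:u} with $w=\Pi f$ gives $Q(f)=\frac1m\langle\cL u_f,\cL\Pi f\rangle$. So Condition \ref{c:R0} yields
\begin{equation}\label{eq:static0}
Q(f)\le\tfrac1m\langle\cL u_f,\cL f\rangle+R_0\|f^\perp\|\|\Pi f\| .
\end{equation}
This extends from the core to $\D(\cL)$. For $f=1$ it gives $Q(1)=0$. Hence $u_1=1$, $G1=0$, and $Q$ is unchanged by adding constants.

Fix $r>0$ and $f\in\D(\cL)$ with $\Psi(f)<\infty$, and put $h=f-\mu(f)$. For $s>0$, the function $e^{-sG}\Pi f$ lies in $\W$ and has mean $\mu(f)$. Apply \eqref{eq:wp1} to it, use Condition \ref{c:Psi}, and integrate against $2me^{-2ms}\dif s$. Since $\int_0^\infty2me^{-2s(m+G)}\Pi f\,\dif s=u_f$, the result is
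\[
\langle u_f,\Pi f\rangle-\mu(f)^2\le\alpha_1(r)\langle Gu_f,\Pi f\rangle+r\Psi(f).
\]
By \eqref{eq:Q} the left side is $\|\Pi h\|^2-Q(h)$, and $\langle Gu_f,\Pi f\rangle=mQ(h)$. Hence $\|\Pi h\|^2\le aQ(h)+r\Psi(f)$ with $a=(1+m)\alpha_1(r)$. Inserting \eqref{eq:static0} for $h$ and using Young's inequality,
\begin{equation}\label{eq:point}
\|h\|^2\le\tfrac{2a}m\langle\cL u_h,\cL h\rangle+(1+a^2R_0^2)\|f^\perp\|^2+2r\Psi(f).
\end{equation}

Let $z(t)=\|h_t\|^2$, which is nonincreasing, and let $r'=r/\alpha_1(r)^2$. Condition \ref{c:Psi} extends \eqref{eq:wp2} to $\D(\cL)$, with $\cL$ in place of $\cS$. Therefore
\[
\int_0^T\|f_t^\perp\|^2\,\dif t\le\tfrac12\alpha_2(r')\bigl(z(0)-z(T)\bigr)+r'T\Psi(f).
\]
Integrate \eqref{eq:point} along $f_t$ and apply Lemma \ref{lem:time} to $h$. As $1+2a+a^2R_0^2\le\Lambda^2\alpha_1(r)^2$, we get
\[
Tz(T)\le\beta\bigl(z(0)+z(T)\bigr)+N\bigl(z(0)-z(T)\bigr)+(2+\Lambda^2)rT\Psi(f),
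\]
where $\beta=a/(2\sqrt m)$ and $N=\Lambda^2\alpha_1(r)^2\alpha_2(r')/2$. The choice $T=2N+4\beta$ gives
\[
z(T)\le\tfrac13z(0)+\tfrac43(2+\Lambda^2)r\Psi(f).
\]
Since $\Psi(f_t)\le\Psi(f)$, we may iterate to obtain $z(t)\le3e^{-t/T}\|f\|^2+c_1r\Psi(f)$. This is at most $c_1r(\|f\|^2+\Psi(f))$ when $t\ge T\log(1/r)$. Finally, $T\le\alpha_1(r)^2\alpha_2(r')/c_2$. \qed

\section{Application to PDMPs}\label{sec:pdmp}

Now $(P_t)$ is the Markov semigroup of the PDMP \eqref{eq:L}. As in \cite[Theorem 2]{ADW}, Condition \ref{c:core} with $\core=\mathrm C_b^2(\mathsf E)$ is a hypothesis. Conditions \ref{c:stable}--\ref{c:wpi} are not used.

\begin{thm}\label{thm:pdmp}
Suppose that Condition \ref{c:core} and Assumptions \ref{a:U}--\ref{a:nu} hold, and let $\alpha\ge0$ satisfy \eqref{eq:wpi}. Then
\begin{equation}\label{eq:main}
\|P_tf-\mu(f)\|^2\le\xi(t)\bigl(\|f\|^2+\|f\|_\osc^2\bigr),\qquad f\in\Ltwo(\mu),\ t\ge0,
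\end{equation}
where, with $R$ the constant of Lemma \ref{lem:R},
\[
\xi(t)=10\inf\Bigl\{r>0:\ t\ge eM(1+\alpha(r))\log\frac1r\Bigr\},\qquad M=\frac{2\ul+3+R^2}{2\ul\sqrt m}.
\]
\end{thm}

Since $1+\alpha\le2\alpha^2$ for $\alpha\ge1$, this contains the rate of \cite{ADW}. Appendix \ref{app:pdmp} compares the constants and gives the original statement, in which the centring of $f$ is implicit.

\begin{cor}[{\cite[Theorem 2]{ADW}}]\label{cor:adw}
Under the hypotheses of \cite[Theorem 2]{ADW}, let $\alpha$ satisfy \eqref{eq:wpi} and let $\alpha_1\ge\max\{1,\alpha/m\}$. Then \eqref{eq:main} holds with
\[
\xi(t)=10\inf\Bigl\{r>0:\ c_2t\ge\alpha_1(r)^2\log\frac1r\Bigr\},\qquad c_2=\frac{\ul\sqrt m}{R_0^2(2+\sqrt{2/m})(1+m)^2},
\]
where $R_0$ is the constant of \cite[Corollary 3]{ADW}, recalled in \eqref{eq:R0}.
\end{cor}

\subsection{Checking \eqref{eq:W}: the dissipation and the adjoint}

\begin{lem}\label{lem:gen}
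For $f\in\D(\cL)$,
\begin{equation}\label{eq:energy}
\int_0^\infty\|f_t^\perp\|^2\,\dif t\le\frac{\|f\|^2}{2\ul\sqrt m}.
\end{equation}
The space $\W_0=\test$ satisfies \eqref{eq:W}. For $\phi\in\test$, the function $\cL\phi=v\cdot\nabla\phi$ lies in $\D(\cL^*)$, and
\begin{equation}\label{eq:LL}
-\cL^*\cL\phi=v^\top\nabla^2\phi\,v+2\sum_k\varphi(-v\cdot F_k)(v\cdot\mathrm n_k)(\mathrm n_k\cdot\nabla\phi)+\sqrt m\,\lref\,v\cdot\nabla\phi .
\end{equation}
\end{lem}

\begin{proof}
For $f\in\core$ we have $f^2\in\core$ and
\[
\cL(f^2)-2f\cL f=\sum_k\varphi(v\cdot F_k)(\cB_kf-f)^2+\sqrt m\,\lref\int\bigl(f(x,w)-f(x,v)\bigr)^2\nu(\dif w).
\]
Integrating against the invariant measure gives $\langle-\cL f,f\rangle\ge\ul\sqrt m\|f^\perp\|^2$. This extends to $\D(\cL)$, and integration along $f_t$ gives \eqref{eq:energy}.

Let $h$ be $\phi$ or $v\cdot\nabla\phi$, and let $f\in\core$. Integrate by parts in $x$, and use that the $k$th reflection preserves $\nu$ and changes the sign of $v\cdot F_k$. Since $v\cdot\nabla U=\sum_k[\varphi(v\cdot F_k)-\varphi(-v\cdot F_k)]$, we find
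\[
\langle\cL f,h\rangle=\Bigl\langle f,\ -v\cdot\nabla h+\sum_k\varphi(-v\cdot F_k)(\cB_kh-h)-\sqrt m\,\lref h^\perp\Bigr\rangle .
\]
The function paired with $f$ on the right has compact support in $x$ and is $O(1+|v|^2)$, so it lies in $\Ltwo(\mu)$. Since $\core$ is a core, it equals $\cL^*h$. The two choices of $h$ give $\cL^*\phi=-\cL\phi$ and \eqref{eq:LL}. Finally, $\Pi\cL\phi=0$ because $\nu$ has mean zero.
\end{proof}

From now on $u_f$ and $Q$ are defined with $\W_0=\test$.

\subsection{Estimates on test functions: finding $R$}

For $\phi\in\test$ put $q(\phi)^2=\|\nabla^*\nabla\phi\|^2+\|\nabla\phi\|^2$.

\begin{lem}\label{lem:R}
There is $R<\infty$ such that $\|\cL^*\cL\phi\|\le mR\,q(\phi)$ for all $\phi\in\test$.
\end{lem}

\begin{proof}
By \eqref{eq:LL} and Assumption \ref{a:rates}, there is a constant $C$ with
\[
|\cL^*\cL\phi|\le C(1+|v|^2)\bigl(|\nabla^2\phi|+|\nabla\phi|+|\nabla U||\nabla\phi|\bigr).
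\]
So it suffices to bound $\|\nabla^2\phi\|$ and $\||\nabla U|\nabla\phi\|$ by multiples of $q(\phi)$. Pair the identity $\partial_i\nabla^*\nabla\phi=\nabla^*\nabla\partial_i\phi+\nabla\partial_iU\cdot\nabla\phi$ with $\partial_i\phi$ and sum over $i$. This gives Bochner's identity, and with it the first bound:
\begin{equation}\label{eq:bochner}
\|\nabla^2\phi\|^2=\|\nabla^*\nabla\phi\|^2-\langle\nabla\phi,\nabla^2U\,\nabla\phi\rangle\le(1+c_U)q(\phi)^2 .
\end{equation}
The second bound is immediate if $\nabla U$ is bounded. Otherwise, for $\psi\in\test$, integration by parts gives
\[
\int\psi^2\bigl(|\nabla U|^2-\Delta U\bigr)\dif\pi=2\langle\psi\nabla U,\nabla\psi\rangle\le\tfrac14\|\psi\nabla U\|^2+4\|\nabla\psi\|^2 .
\]
Insert the bound on $\Delta U$, take $\psi=\partial_i\phi$ and sum over $i$:
\begin{equation}\label{eq:weight}
\||\nabla U|\nabla\phi\|^2\le16\|\nabla^2\phi\|^2+4C_Ud^{1+\omega}\|\nabla\phi\|^2 .
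\end{equation}
Together with \eqref{eq:bochner}, this proves the lemma.
\end{proof}

The next fact is classical (see \cite[Section 3.2]{BGL}) and uses only $U\in\mathrm C^1$.

\begin{lem}\label{lem:dense}
The functions $\phi+\nabla^*\nabla\phi$, $\phi\in\test$, are dense in $\Ltwo(\pi)$.
\end{lem}

\begin{proof}
Let $h\in\Ltwo(\pi)$ be orthogonal to all of them. Then $p=he^{-U}\in\Ltwo_{\rm loc}$ solves $(1-\Delta)p=\operatorname{div}(p\nabla U)$ in distributions. For $\chi\in\test$ it follows that $(1-\Delta)(\chi p)\in H^{-1}(\R^d)$, so $\chi p\in H^1(\R^d)$ by the Fourier transform. Thus $h\in H^1_{\rm loc}$, and $\int(h\psi+\nabla h\cdot\nabla\psi)\,\dif\pi=0$ for all compactly supported $\psi\in H^1$. With $\psi=\chi^2h$ this reads
\[
\|\chi h\|^2+\|\nabla(\chi h)\|^2=\|h\nabla\chi\|^2 .
\]
Choose $\chi$ with $\chi(0)=1$, replace it by $\chi(\cdot/n)$ and let $n\to\infty$. We get $h=0$.
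\end{proof}

\subsection{The time-integrated estimate}

\begin{prop}\label{prop:A}
Inequality \eqref{eq:A} holds for all $f\in\Ltwo(\mu)$, with $M$ as in Theorem \ref{thm:pdmp}.
\end{prop}

\begin{proof}
The quantity $\sK(f)^{1/2}$ is the distance from $(f,0)$ to the set of pairs $(\phi,\nabla\phi)$, so it is continuous in $f$. By Fatou's lemma we may therefore assume $f\in\D(\cL)$.

For $\phi,\psi\in\test$ we have $\langle\cL\phi,\cL\psi\rangle=m\langle\nabla\phi,\nabla\psi\rangle$. It follows that
\[
\Pi\cL^*\cL\phi=m\nabla^*\nabla\phi\qquad\text{and}\qquad u_{\phi+\nabla^*\nabla\phi}=\phi .
\]
The first identity and Lemma \ref{lem:R} give
\begin{equation}\label{eq:test}
\langle\nabla^*\nabla\phi,\Pi f\rangle=\tfrac1m\langle\cL^*\cL\phi,f-f^\perp\rangle\le\tfrac1m\langle\cL\phi,\cL f\rangle+R\,q(\phi)\|f^\perp\| .
\end{equation}
By Lemma \ref{lem:dense}, choose $\phi_n\in\test$ with $\phi_n+\nabla^*\nabla\phi_n\to\Pi f$. By the second identity, $\phi_n\to u_f$ and $\cL\phi_n\to\cL u_f$. Hence $\nabla^*\nabla\phi_n\to\Pi f-u_f$ and $q(\phi_n)^2\to Q(f)$. Using $\phi_n$ in \eqref{eq:K} and in \eqref{eq:test}, and recalling \eqref{eq:Q}, we obtain
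\[
\sK(f)\le\|f^\perp\|^2+Q(f),\qquad Q(f)\le\tfrac1m\langle\cL u_f,\cL f\rangle+R\,Q(f)^{1/2}\|f^\perp\| .
\]
By Young's inequality,
\[
\sK(f)\le\tfrac2m\langle\cL u_f,\cL f\rangle+(1+R^2)\|f^\perp\|^2 .
\]
Apply this to $f_t$ and integrate. Lemma \ref{lem:time} and \eqref{eq:energy} give, for every $T$,
\[
\int_0^T\sK(f_t)\,\dif t\le\frac{\|f\|^2}{\sqrt m}+(3+R^2)\frac{\|f\|^2}{2\ul\sqrt m}=M\|f\|^2 .\qedhere
\]
\end{proof}

\subsection{Using the weak Poincar\'e inequality}

\begin{lem}\label{lem:B}
If \eqref{eq:wpi} holds, then \eqref{eq:B} holds for all bounded $f$ and all $r>0$.
\end{lem}

\begin{proof}
Let $\phi\in\test$, and let $g$ be its truncation to the interval $[\operatorname{ess\,inf}f,\operatorname{ess\,sup}f]$. Then $|f-g|\le|f-\phi|$ and $|\nabla g|\le|\nabla\phi|$ almost everywhere, and $\|g\|_\osc\le\|f\|_\osc$. The function $g$ is Lipschitz and constant outside a compact set, so \eqref{eq:wpi} applies to it by mollification. Therefore
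\[
\|f-\mu(f)\|\le\|f-g\|+\|g-\pi(g)\|\le\|f-\phi\|+\sqrt{\alpha(r)}\,\|\nabla\phi\|+\sqrt r\,\|f\|_\osc .
\]
Apply the Cauchy--Schwarz inequality to the first two terms and take the infimum over $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pdmp}]
We may assume that $f$ is bounded and $\mu(f)=0$. Fix $r>0$ and put $T=T(r)=eM(1+\alpha(r))$. By Proposition \ref{prop:A} there is $s\in[0,T]$ with $\sK(f_s)\le M\|f\|^2/T$. The semigroup increases neither the norm nor the oscillation, so Lemma \ref{lem:B} gives
\begin{equation}\label{eq:step}
\|f_T\|\le\|f_s\|\le e^{-1/2}\|f\|+\sqrt r\,\|f\|_\osc .
\end{equation}
Iterating $\lfloor t/T\rfloor$ times,
\[
\|f_t\|\le e^{1/2}e^{-t/(2T)}\|f\|+\frac{\sqrt r}{1-e^{-1/2}}\|f\|_\osc .
\]
If $t\ge T\log(1/r)$, then $e^{-t/(2T)}\le\sqrt r$. Since $e+(1-e^{-1/2})^{-2}<10$, the Cauchy--Schwarz inequality gives $\|f_t\|^2\le10r(\|f\|^2+\|f\|_\osc^2)$.
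\end{proof}

\section{Examples}

We revisit the two targets of \cite{ADW}, with the functions $\alpha$ that are quoted there from \cite[Example 1.4]{RW}. Let $f$ be bounded with $\mu(f)=0$.

\begin{example}
Let $U(x)=\frac12(d+p)\log(1+|x|^2)$ with $p>0$, so that $\alpha(r)=c(1+r^{-\tau})$ for some $\tau=\tau(d,p)>0$. Apply \eqref{eq:step} successively with $r=2^{-1},2^{-2},\dots$ At time $t_n=\sum_{j=1}^nT(2^{-j})=O(2^{n\tau})$ we have
\[
\|f_{t_n}\|\le e^{-n/2}\|f\|+\sum_{j=1}^ne^{-(n-j)/2}2^{-j/2}\|f\|_\osc=O(2^{-n/2}).
\]
Hence $\|P_tf\|^2=O(t^{-1/\tau})$. The rate in \cite{ADW} is $t^{-1/(2\tau)}$.
\end{example}

\begin{example}
Let $U$ be smooth and equal to $\sigma|x|^\delta$ outside a ball, with $\sigma>0$ and $0<\delta<1$. Here $\alpha(r)=c[1+\log(1+1/r)]^{4(1-\delta)/\delta}$. Theorem \ref{thm:pdmp} gives $\|P_tf\|^2=O(\exp(-kt^{\delta/(4-3\delta)}))$ for some $k>0$. The exponent in \cite{ADW} is $\delta/(8-7\delta)$.
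\end{example}

In both cases we obtain the rate listed for the reversible Langevin diffusion in \cite[Table 1]{ADW}.

\appendix
\section{Comparison of constants}

Theorems \ref{thm:abs} and \ref{thm:pdmp} do not depend on this appendix. Here we assume $m\ge1$, as \cite{ADW} does. Then $(1+m)\sqrt{2/m}\ge2\sqrt2$.

\subsection{Proof of Corollary \ref{cor:adw}}\label{app:pdmp}

In the setting of \cite{ADW}, $\int v_i^4\,\dif\nu=3m_4$ and $\int v_i^2v_j^2\,\dif\nu=m_{2,2}$ for $i\ne j$, and all other fourth moments vanish. For $d=1$ put $m_{2,2}=0$. Let
\[
b^2=2m_{2,2}+3(m_4-m_{2,2})_+,\qquad\kappa_1^2=2(2+c_U).
\]
Let $\kappa_2=\sup|\nabla U|$ if this is finite, and $\kappa_2^2=16\kappa_1^2+4C_Ud^{1+\omega}$ otherwise.\footnote{Lemma 4 of \cite{ADW} prints $\kappa_1$ for $\kappa_1^2$ here. Its proof bounds the square of the norm of the Hessian, so it yields $\kappa_1^2$. The difference is immaterial when $\alpha_1$ is unbounded: then $eM(1+\alpha(r))\le\alpha_1(r)^2/c_2$ for small $r$ whatever $c_2>0$ is, and the remaining $r$ are covered by enlarging the prefactor.} The constant of \cite[Corollary 3]{ADW} is
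\begin{equation}\label{eq:R0}
R_0=b(\kappa_1+\kappa_2)+c_\varphi K+\frac{C_\varphi b}m(1+\kappa_2)\sum_ka_k+\ul(1+c_\lambda\kappa_2).
\end{equation}

We show that Lemma \ref{lem:R} holds with $R=\sqrt3R_0$. Write $q=q(\phi)$. By \eqref{eq:bochner} and \eqref{eq:weight}, $\||\nabla U|\nabla\phi\|\le\kappa_2q$, and so $\|\Delta\phi\|\le(1+\kappa_2)q$. For a symmetric matrix $H$,
\begin{equation}\label{eq:fourth}
\begin{aligned}
\int(v^\top Hv)^2\dif\nu&=m_{2,2}\bigl(2|H|^2+(\operatorname{Tr}H)^2\bigr)+3(m_4-m_{2,2})\sum_iH_{ii}^2\\
&\le b^2\bigl(|H|^2+\tfrac12(\operatorname{Tr}H)^2\bigr).
\end{aligned}
\end{equation}
Hence the first term of \eqref{eq:LL} has norm at most $b(\sqrt{1+c_U}+1+\kappa_2)q\le b(\kappa_1+\kappa_2)q$.

For the second term, fix $x$ with $F_k(x)\ne0$ and put $y=v\cdot\mathrm n_k(x)$. Under $\nu$ this variable is symmetric, $\int y^2\dif\nu=m$, and $\int y^4\dif\nu\le\frac32b^2$ by \eqref{eq:fourth}. By symmetry, Assumption \ref{a:rates} and Minkowski's inequality,
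\[
\int4\varphi(-|F_k|y)^2y^2\,\dif\nu\le2\int\bigl(\varphi(|F_k|y)+\varphi(-|F_k|y)\bigr)^2y^2\,\dif\nu\le3\bigl(c_\varphi m+C_\varphi b|F_k|\bigr)^2 .
\]
So the second term has norm at most $\sqrt3\,\bigl(c_\varphi mK+C_\varphi b(1+\kappa_2)\sum_ka_k\bigr)q$. The third has norm at most $m\ul(1+c_\lambda\kappa_2)q$. The three bounds add up to at most $\sqrt3\,mR_0\,q$.

Next, $1\le m^2\le\int v_1^4\,\dif\nu\le\frac32b^2$ and $R_0\ge2b+\ul$, so $R_0^2\ge\frac83+3\ul$. Thus $2\ul+3\le\frac98R_0^2$, and
\[
eM\le\frac{33e}{16}\,\frac{R_0^2}{\ul\sqrt m}\le\frac{6R_0^2}{\ul\sqrt m}.
\]
Finally, $6\le(2+\sqrt{2/m})(1+m)$ and $1+\alpha\le(1+m)\alpha_1^2$. Therefore $eM(1+\alpha)\le\alpha_1^2/c_2$, and the corollary follows from Theorem \ref{thm:pdmp}. \qed

\subsection{The constants in Theorem \ref{thm:abs}}\label{app:abs}

Put $p=(1+m)R_0\ge2$ and $\Gamma=(2+\sqrt{2/m})p^2$. The constants given for \cite[Theorem 1]{ADW} satisfy $1/c_2=\Gamma$ and $c_1\ge4+2\Gamma$. Since
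\[
\Lambda^2+\frac{2(1+m)}{\sqrt m}\le p^2+4p+1\le2p^2+2\sqrt2\,p\le\Gamma,
\]
our $c_1$ is no larger and our $c_2$ is no smaller.

\end{document}
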